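# TREE-STRUCTURED REGRESSION AND THE REVERSAL OF DIGITS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of Olshen's theorem that binary tree-structured regression can be inconsistent with probability one, although the response is integrable, the cells shrink uniformly and the sampling error vanishes almost surely. The partitions are regular grids, and the regression function is an explicit series. Each term is defined by comparing the digits of one coordinate with the reversed digits of the other. Two counts replace the covering constructions of earlier proofs, and they give divergence at every point of the square. Olshen's category theorem and his corollary on classification follow as well.

*AMS subject classifications.* 28A15, 62G08, 62G20.

*Key words and phrases.* Regression trees, almost sure consistency, strong differentiation, Hammersley set.

## 1. Introduction

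A regression tree predicts a response by averaging the observed responses in the cell that contains the test case. Gordon and Olshen [6] asked whether such rules are almost surely consistent when the response is merely integrable and the cells shrink but are not nested. Olshen [11] showed that they need not be. Our purpose is to prove his result by a more elementary argument.

The rest of this section fixes notation and states the results. Section 2 reviews earlier constructions and proves a counting lemma, which is the new ingredient. Section 3 builds the regression function, and Section 4 brings in the learning sample. The whole proof of the main theorem consists of Lemma 2.1, Theorem 3.1, Lemma 4.1 and the paragraph that follows it. Beyond basic integration, it uses only the strong law of large numbers and the first Borel–Cantelli lemma.

Let $\mathcal U=(0,1)^2$, with Lebesgue measure $\lambda$, and let $\mathcal L^1=\mathcal L^1(\mathcal U)$. A *tree-structured partition* is obtained from $\{\mathcal U\}$ by finitely many splits. Each split divides one cell according as a chosen coordinate is $\le c$ or $>c$. The cells are thus rectangles with sides parallel to the axes (the "basic boxes" of [11]), and they are the terminal nodes of a finite, rooted, binary tree. The *norm* $\|Q\|$ of a partition $Q$ is the largest diameter of a cell. All our cells have positive area, and for $f\in\mathcal L^1$ we write

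$$E(f|Q)(\mathbf x)=\frac1{\lambda(B)}\int_B f\,d\lambda,\qquad \mathbf x\in B\in Q.$$

Let $(\mathbf X,Y),(\mathbf X_1,Y_1),(\mathbf X_2,Y_2),\ldots$ be i.i.d., with $E|Y|<\infty$ and regression function $h(\mathbf x)=E(Y|\mathbf X=\mathbf x)$. Let $\bar Y_N(B)$ be the mean of those $Y_i$, $i\le N$, for which $\mathbf X_i\in B$, or $0$ if there are none. Given partitions $Q^{(N)}$, the estimate and its population counterpart are

$$\hat h_N(\mathbf x)=\bar Y_N(B),\qquad h_N(\mathbf x)=E(Y|\mathbf X\in B),\qquad \mathbf x\in B\in Q^{(N)}.$$

When $\mathbf X$ is uniform on $\mathcal U$, we have $h_N=E(h|Q^{(N)})$. The main theorem contains Theorem 1.2 of [11].

**THEOREM 1.1.** *There are an integrable Borel function $h:\mathcal U\to[0,\infty)$ and nonrandom tree-structured partitions $Q^{(N)}$ with $\|Q^{(N)}\|\to0$ such that, for $\mathbf X$ uniform on $\mathcal U$ and $Y=h(\mathbf X)$:*

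(i) $\sup_{\mathbf x}|\hat h_N(\mathbf x)-h_N(\mathbf x)|\to0$ *almost surely;*

(ii) $\limsup_N h_N(\mathbf x)=\infty$ *for every* $\mathbf x\in\mathcal U$.

*In particular, $P(\hat h_N(\mathbf X)-h_N(\mathbf X)\to0)=1$, whereas*

$$P(h_N(\mathbf X)\to h(\mathbf X))=P(\hat h_N(\mathbf X)\to h(\mathbf X))=0 .$$

The behavior in (ii) is typical. The next statement contains Theorem 1.3 of [11].

**THEOREM 1.2.** *For the partitions constructed in Theorem 1.1, the set*

$$\{f\in\mathcal L^1:\ \limsup\nolimits_N E(f|Q^{(N)})(\mathbf x)<\infty\ \text{ for some }\mathbf x\in\mathcal U\}$$

*is of the first category in $\mathcal L^1$. Its nonnegative members form a set of the first category in the cone of nonnegative integrable functions.*

Finally, consider two equally likely classes, $Y=1$ and $Y=2$. Suppose that $\mathbf X$ has density $p$ in class 1 and is uniform in class 2. The Bayes rule $d_B$ chooses class 1 exactly where $p>1$. The tree rule $d_N$ chooses class 1 exactly on those cells of $Q^{(N)}$ in which that class has a strict majority of the sample points. The rules $d_N$ are *Bayes-risk consistent* if $P(d_N(\mathbf X)\ne Y)\to P(d_B(\mathbf X)\ne Y)$. We recover Corollary 1.4 of [11]; as in the proof given there, the density depends on $\varepsilon$.

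**COROLLARY 1.3.** *The partitions in Theorem 1.1 can be chosen to have the following further property. For every $\varepsilon>0$ there is a probability density $p$, which can serve as $h$ in that theorem, such that the rules $d_N$ are Bayes-risk consistent and $P(d_N(\mathbf X)\to d_B(\mathbf X))<\varepsilon$.*

## 2. Digits and the differentiation of integrals

Suppose that $\|Q^{(N)}\|\to0$. If the partitions are nested, then $E(f|Q^{(N)})\to f$ almost everywhere by the martingale convergence theorem. Without nesting, the same holds when $|f|\log^+|f|$ is integrable [9]. For general $f\in\mathcal L^1$, averages over shrinking rectangles may diverge, as Busemann and Feller [2] and Saks [12] discovered. Divergence at every point, and its formulation in terms of category, go back to Saks.

The heart of any example is a function with bounded integral that has a large average on some small rectangle around each point. The usual construction has two stages. One first estimates the area of a staircase of rectangles lying under a hyperbola. One then covers nearly all of the square by copies of the staircase. Bohr's construction does this recursively, dissecting the uncovered part into rectangles at each step; see [4, 13]. Olshen [11] uses independent random translations, as do Hirayama and Karagulyan [7] in a related problem. A concise recent version, by Sun, Fan, Zhao and Chen ([14], proof of Theorem 3.2), selects the translations one at a time by averaging. It gives divergence almost everywhere, together with sharp integrability information that is not needed here. To reach his statistical theorem, Olshen must also remove an exceptional null set, extract finite subcovers and complete each selected rectangle to a fine tree-structured partition.

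Lemma 2.1 dispenses with the staircase, with its copies and with these further steps. One formula defines the function on the whole square, and the rectangles are cells of regular grids from the outset.

The ingredients have precedents. The squares labeled $(c,c)$ below form a thickened van der Corput–Hammersley set, whose even distribution among grid rectangles is classical [10]. Bilyk and Feldheim [1] relate such sets to extremal sets of Haar sums. Hirayama and Karagulyan [8] use the van der Corput sequence in constructing divergent Fourier–Haar series. Chen, Ji and Wang ([3], Section 2), working on rough maximal operators, put weight on the event that paired binary digits of two coordinates all agree, and compute rectangle averages by counting free digits. Putting a constant on a small leftover set is a device from Bohr's construction. The observation added here is that, when digits in a large base are paired in reverse order, *a single agreement, in any position, already gives a large average*.

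**DEFINITION.** For positive integers $u$ and $v$, the *grid* $G(u,v)$ is the partition of $\mathcal U$ into the cells

$$\mathcal U\cap\left(\Big(\frac{i-1}u,\frac iu\Big]\times\Big(\frac{j-1}v,\frac jv\Big]\right),\qquad 1\le i\le u,\quad 1\le j\le v .$$

Every grid is tree-structured: split off the columns one by one, and then the cells of each column. For an integer $m\ge2$, put $n=m^2$ and let $\mathcal G_m$ consist of the grids

$$G(m^n,m^n)\qquad\text{and}\qquad G(m^k,m^{n+1-k}),\quad 1\le k\le n .$$

Each has norm at most $\sqrt2/m$.

**LEMMA 2.1.** *For each $m\ge2$ there is a step function $g_m\ge0$ with $\int g_m\,d\lambda\le2$ such that*

$$\max_{Q\in\mathcal G_m}E(g_m|Q)(\mathbf x)\ge m\qquad\text{for every }\mathbf x\in\mathcal U .$$

**PROOF.** Write the coordinates of $\mathbf x$ in base $m$, using nonterminating expansions, and number the first $n$ digits of the second coordinate backward:

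$$\mathbf x=(0.a_1a_2\ldots a_n\ldots,\ \ 0.b_nb_{n-1}\ldots b_1\ldots).$$

The pairs of words $a=a_1\ldots a_n$, $b=b_1\ldots b_n$ label the squares of $G(m^n,m^n)$. Define

$$g_m(\mathbf x)=\begin{cases}m^n,&\text{if } a_k=b_k\text{ for every }k,\\ m,&\text{if } a_k=b_k\text{ for no }k,\\ 0,&\text{otherwise.}\end{cases}\tag{2.1}$$

The first case occurs on a fraction $m^{-n}$ of the squares, and the second on a fraction $(1-1/m)^n\le e^{-m}$. Hence $\int g_m\,d\lambda\le1+me^{-m}\le2$.

Now fix $\mathbf x$. If its words agree nowhere, then $g_m=m$ on the square of $G(m^n,m^n)$ that contains $\mathbf x$, and we are done.

Otherwise $a_k=b_k$ for some $k$. The cell of $G(m^k,m^{n+1-k})$ that contains $\mathbf x$ is specified by $a_1,\ldots,a_k$ and $b_k,\ldots,b_n$. The other $n-1$ digits are free, so the cell consists of $m^{n-1}$ squares. Because $a_k=b_k$, one of them is the square labeled $(c,c)$, where

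$$c=a_1\ldots a_k\,b_{k+1}\ldots b_n .$$

On that square $g_m=m^n$. The average over the cell is therefore at least $m^n/m^{n-1}=m$. $\square$

To illustrate the last step with three decimal digits, take $\mathbf x=(0.472\ldots,\,0.975\ldots)$. The middle digits agree, and the cell $(0.47,0.48]\times(0.97,0.98]$ contains the heavy square of points $(0.479\ldots,\,0.974\ldots)$.

## 3. The example

List the grids of $\mathcal G_4$, then those of $\mathcal G_{16}$, then those of $\mathcal G_{64}$, and so on, as one sequence $\Pi_1,\Pi_2,\ldots$. Then $\|\Pi_j\|\to0$. Put

$$h=\sum_{r=1}^\infty 2^{-r}g_{4^r}.\tag{3.1}$$

By Lemma 2.1, $\int h\,d\lambda\le2$. Redefine $h$ to be $0$ on the null set where the series diverges; this changes no average.

**THEOREM 3.1.** *For every $\mathbf x\in\mathcal U$, $\ \limsup_j E(h|\Pi_j)(\mathbf x)=\infty$.*

**PROOF.** For each $r$, Lemma 2.1 gives a grid $Q\in\mathcal G_{4^r}$ with $E(h|Q)(\mathbf x)\ge2^{-r}4^r=2^r$. $\square$

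The same lemma yields the category statement, by a standard argument. It is not needed for Theorem 1.1.

**THEOREM 3.2.** *For all $f$ outside a set of the first category in $\mathcal L^1$, we have $\limsup_jE(f|\Pi_j)(\mathbf x)=\infty$ at every $\mathbf x\in\mathcal U$. The same is true with $\mathcal L^1$ replaced by its nonnegative cone.*

**PROOF.** For $t=1,2,\ldots$, let $V_t$ be the set of $f\in\mathcal L^1$ for which $\mathcal U$ is covered by finitely many cells of $\bigcup_j\Pi_j$, on each of which the average of $f$ exceeds $t$. An average over a fixed cell is continuous on $\mathcal L^1$, so $V_t$ is open.

Suppose that $|f|\le C$. By Lemma 2.1, $f+2^{-r}g_{4^r}\in V_t$ as soon as $2^r>t+C$, and these functions tend to $f$ in $\mathcal L^1$. Bounded functions are dense, so $V_t$ is dense. The perturbations are nonnegative, so the nonnegative members of $V_t$ are likewise dense in the cone.

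In either space, then, the complement of $\bigcap_tV_t$ is of the first category. If $f\in\bigcap_tV_t$, the real sequence $E(f|\Pi_j)(\mathbf x)$ is unbounded above for every $\mathbf x$. $\square$

## 4. Consequences for tree-structured regression and classification

It remains to control the sampling error. Following Section 4 of [11], we keep each partition in use until the sample is large enough for the next one.

**LEMMA 4.1.** *Let $D_{j,N}\ge0$ be random variables such that, for each $j$, $D_{j,N}\to0$ almost surely as $N\to\infty$. There is a nonrandom, nondecreasing map $N\mapsto j(N)$ of the positive integers onto themselves such that $D_{j(N),N}\to0$ almost surely.*

**PROOF.** Choose $1=N_1<N_2<\cdots$ so that

$$P\Big(\sup_{N\ge N_j}D_{j,N}>1/j\Big)\le2^{-j},\qquad j\ge2 .$$

By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Put $j(N)=j$ for $N_j\le N<N_{j+1}$. $\square$

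**PROOF OF THEOREM 1.1.** Take $h$ from (3.1), $\mathbf X$ uniform and $Y=h(\mathbf X)$. Each $\Pi_j$ has finitely many cells, all of positive probability. The strong law, applied to $YI_B(\mathbf X)$ and $I_B(\mathbf X)$, therefore gives

$$D_{j,N}:=\max_{B\in\Pi_j}\big|\bar Y_N(B)-E(Y|\mathbf X\in B)\big|\to0\quad\text{almost surely as }N\to\infty .\tag{4.1}$$

Let $Q^{(N)}=\Pi_{j(N)}$, with $j(N)$ from Lemma 4.1. The conclusion of that lemma is (i). The sequence $Q^{(N)}$ is the sequence $\Pi_j$ with each term repeated finitely often. Hence $\|Q^{(N)}\|\to0$, and Theorem 3.1 gives (ii). The three probabilities follow because $h(\mathbf X)$ is finite. $\square$

**PROOF OF THEOREM 1.2.** Repeating each term finitely often does not change an upper limit, so Theorem 3.2 applies. $\square$

Both proofs remain valid if we add to $D_{j,N}$ nonnegative terms that tend to $0$ almost surely for each fixed $j$. For example, given nonnegative $k_N=o(N)$, we may add

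$$\max_{B\in\Pi_j}\frac{1+k_N}{1+\#\{i\le N:\mathbf X_i\in B\}}.$$

Then, almost surely, every cell of $Q^{(N)}$ holds more than $k_N$ sample points for all large $N$. Thus no such lower bound on the content of the cells restores consistency.

**PROOF OF COROLLARY 1.3.** For $\ell=3,4,\ldots$, let $u_\ell=\max(h-\ell,0)$. Since $u_\ell\ge h-\ell$, Theorem 3.1 holds for $u_\ell$; in particular, $\int u_\ell\,d\lambda>0$. It therefore holds also for the probability density

$$p_\ell=1-\frac2\ell+\frac2\ell\cdot\frac{u_\ell}{\int u_\ell\,d\lambda}.$$

Each $p_\ell$ defines a regression problem, with uniform $\mathbf X$ and response $p_\ell(\mathbf X)$. It also defines a classification problem, in which we regard $I_{\{Y=1\}}$ as the response. Realize the samples for all these problems on one probability space. Before applying Lemma 4.1, add to $D_{j,N}$ the errors (4.1) of the finitely many problems with $\ell\le j$. The resulting sequence $Q^{(N)}$ satisfies (i) in every one of the problems, and each $p_\ell$ can serve as $h$ in Theorem 1.1.

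Fix $\ell>\max(2,4/\varepsilon)$, and consider the classification problem with $p=p_\ell$. Put $\bar p_N=E(p|Q^{(N)})$. The conditional probabilities of class 1, given $\mathbf X$ and given its cell, are respectively

$$\eta=\frac p{1+p},\qquad \eta_N=\frac{\bar p_N}{1+\bar p_N}.$$

Let $\hat\eta_N$ be the sample proportion of class 1 in the cell, or $0$ in an empty cell. Then $d_N=1$ exactly where $\hat\eta_N>1/2$, and $\sup_{\mathbf x}|\hat\eta_N-\eta_N|\to0$ almost surely.

Since $\limsup_N\eta_N=1$ everywhere, almost surely $d_N(\mathbf X)=1$ infinitely often. On $A=\{h\le\ell\}$, however, $p<1$ and $d_B=2$. Markov's inequality gives $\lambda(A)\ge1-2/\ell$, and the density $(1+p)/2$ of $\mathbf X$ is at least $1-2/\ell$. Consequently,

$$P(d_N(\mathbf X)\to d_B(\mathbf X))\le P(\mathbf X\notin A)\le1-(1-2/\ell)^2<\varepsilon .$$

For Bayes-risk consistency, note that $E(f|Q^{(N)})\to f$ in $\mathcal L^1$ for every $f\in\mathcal L^1$. This is clear for uniformly continuous $f$, and it extends by density because averaging is a contraction. Thus $\eta_N\to\eta$ in $\lambda$-measure. Since $\mathbf X$ has a density, $\hat\eta_N(\mathbf X)\to\eta(\mathbf X)$ in probability, and by boundedness also in mean. Wherever $d_N\ne d_B$, the number $1/2$ lies between $\hat\eta_N$ and $\eta$. Hence

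$$\begin{aligned}P(d_N(\mathbf X)\ne Y)-P(d_B(\mathbf X)\ne Y)&=E\big(|2\eta(\mathbf X)-1|\,I_{\{d_N(\mathbf X)\ne d_B(\mathbf X)\}}\big)\\&\le2E|\hat\eta_N(\mathbf X)-\eta(\mathbf X)|\to0 .\qquad\square\end{aligned}$$

## REFERENCES

[1] Bilyk, D. and Feldheim, N. (2015). The two-dimensional small ball inequality and binary nets. arXiv:1511.07326.

[2] Busemann, H. and Feller, W. (1934). Zur Differentiation der Lebesgueschen Integrale. *Fund. Math.* **22** 226–256.

[3] Chen, Y., Ji, Z. and Wang, X. (2026). An answer to Stein's open problem on weak (1,1) bounds for rough maximal operators. arXiv:2612.23352.

[4] de Guzmán, M. (1975). *Differentiation of Integrals in $R^n$*. Lecture Notes in Math. **481**. Springer, Berlin.

[5] Durrett, R. (2019). *Probability: Theory and Examples*, 5th ed. Cambridge Univ. Press. (For the standard limit theorems used here.)

[6] Gordon, L. and Olshen, R. A. (1984). Almost surely consistent nonparametric regression from recursive partitioning schemes. *J. Multivariate Anal.* **15** 147–163.

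[7] Hirayama, M. and Karagulyan, D. (2021). Differentiation properties of class $L^1([0,1]^2)$ with respect to two different basis of rectangles. arXiv:2105.04179.

[8] Hirayama, M. and Karagulyan, D. (2024). On the coexistence of divergence and convergence phenomena for the Fourier–Haar series for non-negative functions. *Anal. Math.* **50**.

[9] Jessen, B., Marcinkiewicz, J. and Zygmund, A. (1935). Note on the differentiability of multiple integrals. *Fund. Math.* **25** 217–234.

[10] Niederreiter, H. (1992). *Random Number Generation and Quasi-Monte Carlo Methods*. SIAM, Philadelphia.

[11] Olshen, R. A. (2007). Tree-structured regression and the differentiation of integrals. *Ann. Statist.* **35** 1–12. arXiv:0708.0385.

[12] Saks, S. (1934). Remark on the differentiability of the Lebesgue indefinite integral. *Fund. Math.* **22** 257–261.

[13] Saks, S. (1935). On the strong derivatives of functions of intervals. *Fund. Math.* **25** 235–252.

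[14] Sun, F., Fan, D., Zhao, J. and Chen, J. (2026). Soria's conjecture on differentiation by rectangular bases. arXiv:2612.32364.
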